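\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\de{\delta}
\newcommand\si{\sigma}
\newcommand\C{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\XX{\mathbb X}
\newcommand\g{\mathfrak g}
\newcommand\nn{\mathfrak n}
\newcommand\gl{\mathfrak{gl}}
\newcommand\gr{\operatorname{gr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\newcommand\End{\operatorname{End}}
\newcommand\W{\operatorname{W}}
\newcommand\ww{{\widehat w}}
\newcommand\wt{\widetilde}
\newcommand\dd{{d,L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[]{Yangian-type algebras via transposed matrices}
\author{Claude}
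\date{Autonomous unpublished manuscript}


\begin{abstract}
Olshanski applied the centralizer construction to the Lie algebras $\mathfrak{gl}(N,\mathbb C)^{\oplus L}$. He proved that the limit algebra $A_{d,L}$ factors, as a vector space, into $A_{0,L}$ and a Yangian-type subalgebra, and that this subalgebra is defined by quadratic-linear commutation relations.

We give a short self-contained proof. Our generators are the entries of products of \emph{transposed} matrices of matrix units. They pass to the limit $N\to\infty$ without correcting terms, and their commutation relations are found by sorting the factors of a product. From this we also deduce the same results for Olshanski's own generators, and the existence of his shift automorphisms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}\label{sect1.1}

Fix a positive integer $L$ and put $[L]=\{1,\dots,L\}$. The Lie algebra $\g_N:=\gl(N,\C)^{\oplus L}$ has a basis of matrix units $E_{ij\mid\al}$, where $1\le i,j\le N$ and $\al\in[L]$, with
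\begin{equation}\label{eq1.A}
[E_{ij\mid\al},E_{kl\mid\be}]=\de_{\al\be}\big(\de_{kj}E_{il\mid\al}-\de_{il}E_{kj\mid\al}\big).
\end{equation}
Let $U_N$ be its universal enveloping algebra, with the usual filtration. For $0\le d\le N$, the block matrices $\diag(1_d,h)$ with $h\in GL(N-d,\C)$ form a group $G_d(N)$, which acts on $\g_N$ by simultaneous conjugation. The \emph{centralizer} $A_\dd(N)$ is the algebra of $G_d(N)$-invariants in $U_N$.

Let $I_N\subset U_N$ be the left ideal generated by all the elements $E_{iN\mid\al}$. Reduction modulo $I_N$ gives filtered algebra morphisms
$$
\pi_{N,N-1}:A_\dd(N)\to A_\dd(N-1), \qquad N>d
$$
(see Lemma \ref{lemma2.A}). The algebra $A_\dd$ consists of the sequences $(a_N)_{N\ge d}$ of bounded degree such that $a_N\in A_\dd(N)$ and $\pi_{N,N-1}(a_N)=a_{N-1}$. It is filtered by $\max_N\deg a_N$. Dropping the first $d$ terms of a sequence embeds $A_{0,L}$ into $A_\dd$ and does not change degrees.

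For $L=1$ this is the classical centralizer construction, and $A_{d,1}$ is the tensor product of $A_{0,1}$ and the Yangian of $\gl(d,\C)$, see \cite[\S2.1]{Ols-Limits}. The case $L\ge2$ was introduced and studied by Olshanski \cite{Ols}. The purpose of this paper is to simplify the proof of his main results.

\subsection{Main results}\label{sect1.2}

Let $\W_L$ be the set of nonempty words $w=w_1\dots w_n$ with letters in $[L]$, and write $\ell(w)=n$. For $\al\in[L]$ we consider two $N\times N$ matrices over $U_N$, the second being minus the transpose of the first:
$$
(\EE_\al)_{ij}:=E_{ij\mid\al},\qquad (\XX_\al)_{ij}:=-E_{ji\mid\al}.
$$
We set
\begin{equation}\label{eq1.B}
e_{ij}(w;N):=(\EE_{w_1}\cdots\EE_{w_n})_{ij},\qquad
x_{ij}(w;N):=(\XX_{w_1}\cdots\XX_{w_n})_{ij}.
\end{equation}
For the empty word, these and all similar elements are understood as $\de_{ij}$.

The first theorem contains both main results of \cite{Ols}, Theorems 1.2 and 1.3 there.

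\begin{theorem}[Splitting and presentation]\label{thm1.A}
Let $d,L\ge1$. For $1\le i,j\le d$ and $w\in\W_L$, the sequence $x_{ij}(w):=(x_{ij}(w;N))_{N\ge d}$ belongs to $A_\dd$. The unital subalgebra $Y^\circ_\dd$ generated by these elements has the following properties.

{\rm(i)} Multiplication $A_{0,L}\otimes Y^\circ_\dd\to A_\dd$ is a linear isomorphism.

{\rm(ii)} The algebra $Y^\circ_\dd$ has defining relations of the form
\begin{equation}\label{eq1.C}
[x_{ij}(w),x_{kl}(\wt w)]=\sum_{u,v}\Big(a^{w\wt w}_{uv}\,x_{ij}(u)x_{kl}(v)+b^{w\wt w}_{uv}\,x_{il}(u)x_{kj}(v)\Big).
\end{equation}
Here $u,v$ are possibly empty words with $0<\ell(u)+\ell(v)<\ell(w)+\ell(\wt w)$, and the coefficients are integers depending only on the four words.

{\rm(iii)} For any total order on the generators, the ordered monomials {\rm(}including $1${\rm)} form a basis of $Y^\circ_\dd$.
\end{theorem}

The subalgebra $Y_\dd\subset A_\dd$ of \cite{Ols} is generated by other elements $t_{ij}(w;s)$, which involve a parameter $s\in\C$; we recall them in section \ref{sect4.1}. The second theorem recovers the sharper statements of \cite[sect. 7.2--7.3]{Ols} about these elements. It is deduced from Theorem \ref{thm1.A} and is not needed for its proof.

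\begin{theorem}[The original generators]\label{thm1.B}
{\rm(i)} For every $s\in\C$, Theorem \ref{thm1.A} holds with $t_{ij}(w;s)$ in place of $x_{ij}(w)$, with the same coefficients in \eqref{eq1.C}. The resulting subalgebra $Y_\dd$ is independent of $s$ and is isomorphic to $Y^\circ_\dd$.

{\rm(ii)} For every $c\in\C$ there is a filtration-preserving automorphism of $Y_\dd$ that sends $t_{ij}(w;s)$ to $t_{ij}(w;s+c)$ for all $i,j,w,s$.
\end{theorem}

The only outside result used in the proofs is the Poincar\'e--Birkhoff--Witt (PBW) theorem for Lie algebras.

\subsection{Some details and comments}

\subsubsection{Comparison with the original proof}
The proof in \cite{Ols} starts from the elements $e_{ij}(w;N)$. Their commutation relations do not depend on $N$, but they are not compatible with the projections $\pi_{N,N-1}$. They are therefore corrected by lower terms depending on $N$. Compatibility of the corrected elements is proved with generating series in noncommuting parameters and inversion of block matrices \cite[sect. 6]{Ols}. The correction could bring $N$ back into the relations, and a further argument is needed to show that it does not \cite[sect. 7.2]{Ols}.

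Both stages disappear if one starts from $x_{ij}(w;N)$. The automorphism
\begin{equation}\label{eq1.D}
\theta:U_N\to U_N,\qquad E_{ij\mid\al}\mapsto -E_{ji\mid\al},
\end{equation}
takes $e_{ij}(w;N)$ to $x_{ij}(w;N)$, so the two families satisfy the same relations. But $\theta$ does not preserve $I_N$, and the second family is compatible with the projections \emph{term by term} (Lemma \ref{lemma3.A}). This is the main observation of the paper.

The other two stages become shorter. The Stability Lemma of \cite[sect. 7.1]{Ols}, proved there by a joint induction on four formulas, is replaced by a sorting argument (Lemma \ref{lemma3.B}). The separate proofs of generation and algebraic independence of invariants in \cite[sect. 4]{Ols} are replaced by the description of one basis (Lemma \ref{lemma2.B}).

\subsubsection{Earlier work}
As far as we know, \cite{Ols} contains the only previous proof for $L\ge2$. From it we take the definitions, the standard Lemma \ref{lemma2.A}, the idea of looking for relations independent of $N$, and the final argument with ordered monomials. Olshanski and Safonkin \cite{OS} announced an extension in which $\C^{\oplus L}$ is replaced by an arbitrary associative algebra. The operators $\si_c$ of Section \ref{sect4} are sums of their coagulation transforms.

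Several of our tools are familiar when $L=1$. In that case the sorting rules \eqref{eq3.A}--\eqref{eq3.B} are, up to a sign, the relations of the degenerate affine Hecke algebra in Cherednik's representation. See Khoroshkin--Nazarov \cite[sect. 1]{KN}, where powers of the transposed matrix are also used to construct Yangian modules. A different modification of the centralizer construction for $L=1$, based on quantum minors, is due to Molev \cite{M}. The description of invariants by paths and cycles follows the classical method of Procesi \cite{Pr}; compare Utiralova's treatment \cite{U} of the case $L=1$ in Deligne's category.

\subsection{Organization of the paper}
Section \ref{sect2} describes the graded algebra $\gr A_\dd$. Theorem \ref{thm1.A} is proved in Section \ref{sect3}, and Theorem \ref{thm1.B} in Section \ref{sect4}. We end with two remarks in Section \ref{sect5}.

\section{The algebras $A_\dd$ and $\gr A_\dd$}\label{sect2}

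In this section $d\ge0$. The $n$th term of a filtration is marked by the superscript $(n)$. The \emph{symbol} of an element of degree $n$ is its class in the $n$th component of the associated graded algebra. The sign $\equiv$ always means congruence modulo $I_N$.

\subsection{The projections}

\begin{lemma}\label{lemma2.A}
Let $N>d$.

{\rm(i)} We have $I_NU_{N-1}\subseteq I_N$.

{\rm(ii)} Each $a\in A_\dd(N)$ is congruent to a unique element $\pi(a)\in U_{N-1}$. The map $\pi=\pi_{N,N-1}$ is a filtered algebra morphism $A_\dd(N)\to A_\dd(N-1)$. The graded map $\gr\pi$ substitutes $0$ for all $E_{ij\mid\al}$ with $N\in\{i,j\}$.
\end{lemma}

\begin{proof}
By \eqref{eq1.A}, the elements $E_{iN\mid\al}$ span a Lie subalgebra $\nn$ such that $[\nn,\g_{N-1}]\subseteq\nn$. Since $I_N=U_N\nn$, this gives (i).

Order the matrix units so that those in $\nn$ come last. By the PBW theorem, $I_N$ is spanned by the ordered monomials with a factor in $\nn$. In particular, $I_N\cap U_{N-1}=0$. The element $a$ is fixed by the matrices $\diag(1,\dots,1,z)$, so in each of its ordered monomials $N$ occurs equally often as a first and as a second index. Such a monomial lies in $I_N$ if it involves $N$, and in $U_{N-1}$ otherwise. Thus $\pi(a)$ exists and is obtained by deleting the monomials that involve $N$. This proves the claims about the filtration and $\gr\pi$.

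By (i), $ab\equiv a\pi(b)\equiv\pi(a)\pi(b)$, so $\pi$ is multiplicative. Finally, the subgroup $G_d(N-1)\subset G_d(N)$ preserves $I_N$ and $U_{N-1}$, so it fixes $\pi(a)$.
\end{proof}

\subsection{Invariants in the symmetric algebra}

Regard $\EE_\al$ for the moment as a matrix over $S(\g_N)=\gr U_N$, and set
$$
p_{ij}(w;N):=(\EE_{w_1}\cdots\EE_{w_m})_{ij},\qquad p(\ww;N):=\tr(\EE_{w_1}\cdots\EE_{w_m}).
$$
Here $1\le i,j\le d$, $w=w_1\dots w_m\in\W_L$, and $\ww$ is the class of $w$ under cyclic rotation.

\begin{lemma}\label{lemma2.B}
If $N\ge d+n$, then the monomials of total degree $n$ in the elements $p_{ij}(w;N)$ and $p(\ww;N)$ form a basis of $S^n(\g_N)^{G_d(N)}$.
\end{lemma}

\begin{proof}
(1) Write $\C^N=\C^d\oplus M$, so that $G:=G_d(N)=GL(M)$ and $\dim M\ge n$. We recall a classical fact: for $k,l\le n$, the space $M^{\otimes k}\otimes(M^*)^{\otimes l}$ has no nonzero invariants unless $k=l$, and then the $k!$ complete pairings form a basis of invariants.

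Indeed, the scalar matrices force $k=l$, and then an invariant is a $G$-endomorphism of $M^{\otimes k}$. Let $m_1,m_2,\dots$ be a basis of $M$. The endomorphism is determined by its value on $m_1\otimes\dots\otimes m_k$, because the orbit of this vector is dense among decomposable tensors. The value has the same weight, so it is a combination of the $k!$ independent vectors obtained by permuting the factors.

(2) Consider the expression $E_{i_1j_1\mid\al_1}\otimes\dots\otimes E_{i_nj_n\mid\al_n}$. A \emph{diagram} consists of a choice of the letters $\al_r$, a partial matching between the $j$-positions and the $i$-positions, and a value in $\{1,\dots,d\}$ for each unmatched position. A diagram defines a tensor: give each matched pair a common index and sum over these indices.

If the summation indices run over $\{d+1,\dots,N\}$, these tensors form a basis of $(\g_N^{\otimes n})^G$. To see this, expand the $n$th tensor power of
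$$
\g_N=(\C^d\oplus M)\otimes(\C^d\oplus M)^*\otimes\C^L
$$
and apply step (1) to each summand. Now let the indices run over $\{1,\dots,N\}$ instead. Each tensor changes by tensors of diagrams with fewer matched pairs, so we again have a basis. We keep this second basis.

(3) The symmetric group $\mathfrak S_n$ permutes this basis. Multiplication identifies the symmetric tensors with $S^n(\g_N)$ as a $G$-module. Hence we get a basis of $S^n(\g_N)^G$ by taking one diagram from each $\mathfrak S_n$-orbit and multiplying out its tensor.

Draw the $r$th factor as an arrow from position $i_r$ to position $j_r$, labelled by $\al_r$. The matching joins the arrows into paths and cycles. A path is recorded by a triple $(i,w,j)$ and a cycle by a circular word $\ww$. An orbit is precisely a multiset of such paths and cycles, of total length $n$. The corresponding basis element is the product of the factors $p_{ij}(w;N)$ and $p(\ww;N)$ over this multiset.
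\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop2.A}
The algebra $\gr A_\dd$ is the polynomial algebra in generators $p_{ij}(w)$ and $p(\ww)$ whose images in $S(\g_N)$ are $p_{ij}(w;N)$ and $p(\ww;N)$. Its subalgebra $\gr A_{0,L}$ is generated by the elements $p(\ww)$.
\end{proposition}

\begin{proof}
The symmetrization map $S(\g_N)\to U_N$ is equivariant, so $\gr A_\dd(N)=S(\g_N)^{G_d(N)}$. By Lemma \ref{lemma2.A}, the map $\gr\pi_{N,N-1}$ sends $p_{ij}(w;N)$ to $p_{ij}(w;N-1)$ and $p(\ww;N)$ to $p(\ww;N-1)$. If $N>d+n$, it is therefore bijective in degrees $\le n$, by Lemma \ref{lemma2.B}. Hence so is $\pi_{N,N-1}:A^{(n)}_\dd(N)\to A^{(n)}_\dd(N-1)$.

It follows that $A^{(m)}_\dd\to A^{(m)}_\dd(N)$ is bijective whenever $m\le N-d$. Thus the algebra morphism $\gr A_\dd\to S(\g_N)^{G_d(N)}$ is bijective in degrees $\le N-d$. Since $N$ is arbitrary, the first claim follows from Lemma \ref{lemma2.B}. The second claim is the case $d=0$ of the first.
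\end{proof}

\section{The algebra $Y^\circ_\dd$}\label{sect3}

From now on $d\ge1$.

\subsection{The generators}

A matrix $g\in GL(N,\C)$, acting on the entries, transforms $\XX_\al$ into $g^{-1}\XX_\al g$ and $\EE_\al$ into $g^t\EE_\al(g^t)^{-1}$. Products of these matrices transform in the same way. For $g\in G_d(N)$, the upper left $d\times d$ corner is unchanged. Hence both elements \eqref{eq1.B} lie in $A_\dd(N)$ when $i,j\le d$.

\begin{lemma}\label{lemma3.A}
For $i,j\le d<N$ we have $\pi_{N,N-1}(x_{ij}(w;N))=x_{ij}(w;N-1)$.
\end{lemma}

\begin{proof}
With $n=\ell(w)$ and $a_n:=j$,
$$
x_{ij}(w;N)=(-1)^n\sum_{a_1,\dots,a_{n-1}=1}^N E_{a_1i\mid w_1}E_{a_2a_1\mid w_2}\cdots E_{a_na_{n-1}\mid w_n}.
$$
Take a summand in which some $a_r$ equals $N$, and choose the largest such $r$. The factor $E_{a_{r+1}a_r\mid w_{r+1}}$ lies in $I_N$, and all factors to its right lie in $U_{N-1}$. By Lemma \ref{lemma2.A}(i), the summand lies in $I_N$. The remaining summands make up $x_{ij}(w;N-1)$.
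\end{proof}

Thus $x_{ij}(w)\in A_\dd$. The same formula shows that the symbol of $x_{ij}(w)$ is $(-1)^n p_{ji}(w_n\dots w_1)$.

\subsection{Commutation relations}

\begin{lemma}\label{lemma3.B}
There are integers $a^{w\wt w}_{uv}$, $b^{w\wt w}_{uv}$ such that the elements $x_{ij}(w;N)$ satisfy \eqref{eq1.C} for all $N$ and all $i,j,k,l\le N$.
\end{lemma}

\begin{proof}
We work in $U_N\otimes\End\C^N\otimes\End\C^N$. Let $X'_\al$ and $X''_\al$ be the copies of $\XX_\al$ in the first and the second matrix factor, and let $P$ be the flip of $\C^N\otimes\C^N$. For a word $u$, put $X'(u)=X'_{u_1}X'_{u_2}\cdots$, and define $X''(u)$ likewise. In row $(i,k)$ and column $(j,l)$, the matrices
$$
X'(u)X''(v),\qquad X''(v)X'(u),\qquad X'(u)X''(v)P
$$
have, respectively, the entries
$$
x_{ij}(u;N)x_{kl}(v;N),\qquad x_{kl}(v;N)x_{ij}(u;N),\qquad x_{il}(u;N)x_{kj}(v;N).
$$
The following rules hold:
\begin{gather}
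PX'_\al=X''_\al P,\qquad PX''_\al=X'_\al P,\qquad P^2=1, \label{eq3.A}\\
X''_\be X'_\al=X'_\al X''_\be+\de_{\al\be}(X''_\al-X'_\al)P. \label{eq3.B}
\end{gather}
The first three are clear. The last one, read entrywise, is the image of \eqref{eq1.A} under the automorphism \eqref{eq1.D}.

Call a product of $n$ factors $X'_\al$, $X''_\al$ and any number of factors $P$ a \emph{term of length $n$}. Call it \emph{sorted} if it has the form $X'(u)X''(v)$ or $X'(u)X''(v)P$. To sort a term, move all $P$'s to the right end by \eqref{eq3.A}, and then move every $X'$ to the left of every $X''$ by \eqref{eq3.B}. The extra terms produced by \eqref{eq3.B} have length $n-1$ and occur only if $n\ge2$. By induction, a term of length $n\ge1$ is an integral combination of sorted terms of lengths $1,\dots,n$. The rules do not involve $N$, so neither do the coefficients.

In particular, $X''(\wt w)X'(w)$ equals $X'(w)X''(\wt w)$ plus such a combination of sorted terms of smaller positive length. Taking entries gives \eqref{eq1.C}.
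\end{proof}

\begin{example}
For $w=\wt w=12$, sorting $X''_1X''_2X'_1X'_2$ gives
$$
[x_{ij}(12),x_{kl}(12)]=x_{il}(12)\big(x_{kj}(1)+x_{kj}(2)\big)-\big(x_{il}(1)+x_{il}(2)\big)x_{kj}(12).
$$
\end{example}

\subsection{Proof of Theorem \ref{thm1.A}}\label{sect3.3}

We have found elements $x_{ij}(w)\in A_\dd$ of degree $\ell(w)$ with two properties, and nothing else about them will be used:
\begin{itemize}
\item[(a)] they satisfy \eqref{eq1.C};
\item[(b)] their symbols are the generators $p_{ij}(w)$, up to signs and a permutation.
\end{itemize}

Let $\wt Y$ be the abstract algebra defined by the relations \eqref{eq1.C}. By (a), it maps onto $Y^\circ_\dd$. In $\wt Y$, exchanging two adjacent factors of a monomial changes it by monomials of lower degree, so the ordered monomials span $\wt Y$. By (b), the symbols of their images in $A_\dd$ are, up to sign, the distinct monomials in the $p_{ij}(w)$. By Proposition \ref{prop2.A}, these images are linearly independent. Hence $\wt Y\to Y^\circ_\dd$ is an isomorphism, and we obtain (ii) and (iii).

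Next, for each monomial in the $p(\ww)$ choose an element of $A_{0,L}$ with that symbol. By Proposition \ref{prop2.A} this is possible and gives a basis of $A_{0,L}$. Multiply these elements by the ordered monomials in the $x_{ij}(w)$. The symbols of the products are, up to sign, the monomial basis of $\gr A_\dd$. So the products form a basis of $A_\dd$, which is (i). \qed

\section{The algebra $Y_\dd$ and its shift automorphisms}\label{sect4}

\subsection{The elements $t_{ij}(w;N;s)$}\label{sect4.1}

We treat the letters as free noncommuting variables, and extend all functions of a word by linearity. For $c\in\C$, define a linear operator on the span of $\W_L$ by
$$
\si_c(w):=(w_1+c\,\de_{w_1w_2})(w_2+c\,\de_{w_2w_3})\cdots(w_{n-1}+c\,\de_{w_{n-1}w_n})\,w_n.
$$
It replaces each maximal run $\al^m$ of equal letters by $(\al+c)^{m-1}\al$. No run disappears. Hence $\si_c\si_{c'}=\si_{c+c'}$, and all words occurring in $\si_c(w)$ begin with $w_1$. Following \cite[sect. 3.3]{OS}, we set
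\begin{equation}\label{eq4.A}
t_{ij}(w;N;s):=e_{ij}(\si_{-N-s}(w);N),\qquad t_{ij}(w;s):=(t_{ij}(w;N;s))_{N\ge d}.
\end{equation}

In \cite[sect. 6.6]{Ols}, the element $t_{ij}(w;N;s)$ is defined as the coefficient of $u_{w_1}^{-1}\cdots u_{w_n}^{-1}$ in the $(i,j)$ entry of $\big(1-\sum_\al\EE_\al(u_\al+N+s)^{-1}\big)^{-1}$, where the $u_\al$ are free variables. This agrees with \eqref{eq4.A}: expand the inverse as a geometric series, group the factors into runs, and use the identity
$$
\sum_{k\ge1}\EE_\al^k(u_\al-c)^{-k}=\sum_{m\ge1}(\EE_\al+c)^{m-1}\EE_\al\,u_\al^{-m}
$$
with $c=-N-s$.

\begin{lemma}\label{lemma4.A}
For $i,j\le d<N$ we have $\pi_{N,N-1}(e_{ij}(w;N))=e_{ij}(\si_1(w);N-1)$.
\end{lemma}

\begin{proof}
Fix $j<N$. For $i\le N$ and a word $u=\be v$ with first letter $\be$, put
$$
f_i(u):=\sum_{b<N}E_{ib\mid\be}\,e_{bj}(v;N-1).
$$
If $i<N$, this is $e_{ij}(u;N-1)$. So it suffices to prove that $e_{ij}(w;N)\equiv f_i(\si_1(w))$ for all $i\le N$. For a one-letter word the two sides are equal.

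By \eqref{eq1.A}, we have $E_{iN\mid\al}E_{Nb\mid\be}\equiv\de_{\al\be}E_{ib\mid\be}$ for $b<N$. By Lemma \ref{lemma2.A}(i), it follows that $E_{iN\mid\al}f_N(u)\equiv\de_{\al\be}f_i(u)$, whence
$$
\sum_{a=1}^N E_{ia\mid\al}f_a(u)\equiv f_i\big((\al+\de_{\al\be})u\big).
$$
Since $I_N$ is a left ideal, the claim for $w$ now gives the claim for $\al w$:
$$
e_{ij}(\al w;N)\equiv\sum_{a=1}^N E_{ia\mid\al}f_a(\si_1(w))\equiv f_i\big((\al+\de_{\al w_1})\si_1(w)\big)=f_i(\si_1(\al w)).
$$
This completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1.B}}

Let $F$ be the free algebra on generators $T_{ij}(w)$, where $1\le i,j\le d$ and $w\in\W_L$. Let $K\subset F$ be the ideal generated by the relations \eqref{eq1.C}. The operators $\si_c$ act on $F$ by the automorphisms $T_{ij}(w)\mapsto T_{ij}(\si_c(w))$. For $N\ge d$, define a morphism $\phi_N:F\to A_\dd(N)$ by $T_{ij}(w)\mapsto e_{ij}(w;N)$. Lemma \ref{lemma4.A} says that
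\begin{equation}\label{eq4.B}
\pi_{N+1,N}\circ\phi_{N+1}=\phi_N\circ\si_1.
\end{equation}

(1) The morphism $\theta\circ\phi_N$ sends $T_{ij}(w)$ to $x_{ij}(w;N)$ and has the same kernel as $\phi_N$. By Theorem \ref{thm1.A}(ii), therefore, $K=\bigcap_{N\ge d}\ker\phi_N$. Now \eqref{eq4.B} gives $\si_1(K)\subseteq K$. For $f\in K$, the class of $\si_c(f)$ in $F/K$ is a polynomial in $c$ that vanishes at $c=1,2,\dots$. Hence $\si_c(K)=K$ for all $c\in\C$.

(2) By \eqref{eq4.B}, the morphisms $\phi_N\circ\si_{-N-s}$ are compatible with the projections. They define a morphism $\psi_s:F\to A_\dd$ that sends $T_{ij}(w)$ to $t_{ij}(w;s)$. By step (1), $\psi_s$ vanishes on $K$, so the elements $t_{ij}(w;s)$ satisfy \eqref{eq1.C}. Since $\si_c(w)-w$ is a combination of shorter words, the symbol of $t_{ij}(w;s)$ is $p_{ij}(w)$. Thus properties (a) and (b) of section \ref{sect3.3} hold, and with them all the conclusions of Theorem \ref{thm1.A}.

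(3) We have $\psi_s=\psi_0\circ\si_{-s}$. So the image $Y_\dd$ of $\psi_s$ is independent of $s$, and $\psi_0$ identifies it with $F/K\simeq Y^\circ_\dd$. This proves (i). Under this identification, $\si_{-c}$ becomes an automorphism of $Y_\dd$ that sends $t_{ij}(w;s)$ to $t_{ij}(w;s+c)$. It preserves the filtration, because for every $s$ the ordered monomials of degree $\le n$ in the $t_{ij}(w;s)$ form a basis of $Y_\dd\cap A^{(n)}_\dd$. This proves (ii). \qed

\section{Concluding remarks}\label{sect5}

\subsection{Two copies of one algebra}

The isomorphic subalgebras $Y^\circ_\dd$ and $Y_\dd$ of $A_\dd$ are distinct. Indeed, \eqref{eq1.A} gives
$$
x_{ii}(\al\al;N)=e_{ii}(\al\al;N)-NE_{ii\mid\al}+\tr\EE_\al=t_{ii}(\al\al;N;0)+\tr\EE_\al.
$$
The traces $\tr\EE_\al$ define a nonscalar element of $A_{0,L}$, and by the splitting it lies in neither subalgebra.

\subsection{The form of the relations}

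In \cite[sect. 7.2]{Ols} the relations are written with ordered products on the right-hand side. To reach this form, reorder the quadratic terms of \eqref{eq1.C} by the relations \eqref{eq1.C} of lower degree. The coefficients remain integers, and only the index pairs $\{ij,kl\}$ and $\{il,kj\}$ occur. The argument of section \ref{sect3.3} shows that the new relations are also defining.

Lemma \ref{lemma3.B} gives an algorithm for the coefficients. It does not give the closed description asked for in \cite[sect. 8.1]{Ols}, and we do not address that problem here.

\begin{thebibliography}{9}

\bibitem{KN}
S. Khoroshkin and M. Nazarov, \emph{Yangians and Mickelsson algebras I}. Transformation Groups \textbf{11} (2006), 625--658; arXiv:math/0606265.

\bibitem{M}
A. I. Molev, \emph{Yangians and transvector algebras}. Discrete Math. \textbf{246} (2002), 231--253; arXiv:math/9811115.

\bibitem{Ols-Limits}
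G. I. Olshanskii, \emph{Representations of infinite-dimensional classical groups, limits of enveloping algebras, and Yangians}. In: Topics in Representation Theory, Adv. Soviet Math. \textbf{2}, Amer. Math. Soc., 1991, 1--66.

\bibitem{Ols}
G. Olshanski, \emph{The centralizer construction and Yangian-type algebras}. arXiv:2208.04809.

\bibitem{OS}
G. I. Olshanski and N. A. Safonkin, \emph{Remarks on Yangian-type algebras and double Poisson brackets}. Funct. Anal. Appl. \textbf{57} (2023), no.~4, 326--336; arXiv:2308.13325.

\bibitem{Pr}
C. Procesi, \emph{The invariant theory of $n\times n$ matrices}. Adv. Math. \textbf{19} (1976), 306--381.

\bibitem{U}
A. Utiralova, \emph{Olshanski's centralizer construction and Deligne tensor categories}. arXiv:1901.08370.

\end{thebibliography}

\end{document}
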